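\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbb K}
\numberwithin{equation}{section}

\title[The Cartier operator and Weyl modules for $\mathrm{GL}_3$]{The Cartier Operator and Homomorphisms between Weyl Modules for $\mathrm{GL}_3$ in Characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Maliakas and Stergiopoulou, of the homomorphisms between Weyl modules for $\GL_3$ in characteristic $2$, including their formulas for the generators. We regard a homomorphism as a linear form on the coordinate ring of the flag variety. The recursive step is then composition with a Cartier operator, and the two cases in which the recursion stops are evaluations at two points.
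\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let $\K$ be an algebraically closed field of characteristic $p>0$, and let $\D(\la)$ be the Weyl module of $\GL_n(\K)$ with highest weight $\la$. It is an open problem to determine the homomorphisms $\D(\la)\to\D(\mu)$ in general. Families of nonzero maps were constructed by Carter and Lusztig \cite{CL} and by Carter and Payne \cite{CPay}, and examples of Dodge \cite{Do} and Lyle \cite{Ly} show that these maps need not be unique up to a scalar.

For $n=3$ the answer is known. The case of odd $p$ is due to Cox and Parker \cite{CP}. The case $p=2$ was settled recently by Maliakas and Stergiopoulou \cite[Theorem 4.1]{MS}, by means of a recursion that roughly halves $\la$ and $\mu$. They use straightening formulas from \cite{MS1} to describe the homomorphisms as the common kernel of two matrices of binomial coefficients. The recursive step is a row by row comparison of the matrices of the two pairs, using Lucas' theorem, and the terminal cases are computations with the entries of the matrices.

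The purpose of this paper is to prove their theorem in full (Theorem \ref{main}) without these matrices. We view $\D(\mu)$ as a space of linear forms on the ring
\[
R=\K[x_1,x_2,x_3,y_1,y_2,y_3]/(x_1y_1+x_2y_2+x_3y_3).
\]
Homomorphisms into $\D(\mu)$ are then the forms that are invariant under two families of linear substitutions. The main point is that halving is induced by a surjective map $\kappa:R\to R$ that commutes with these substitutions, up to squaring the parameter. Hence a form $\xi'\circ\kappa$ is invariant exactly when $\xi'$ is, and the equations expressing invariance never have to be compared. In each terminal case the only candidate is evaluation at a point, and we test it by substituting that point into a monomial.

The statement of the theorem, the halving formulas and the parity conditions of Lemma \ref{parity} come from \cite{MS}. The sufficiency of the conditions in part (1) of the theorem goes back to \cite[Theorem 3.1]{MS1}. The map $\kappa$ is built from standard tools of Frobenius splitting \cite{MR}, \cite[Section 1.3]{BK}, namely the Cartier operator and Fedder's method of descending it to a hypersurface \cite{Fe}. Frobenius twists have also been used before to construct homomorphisms. They give the twisted maps of \cite[Section 4]{CP}, and in \cite[Remark 3.8]{MS} one of the four parity classes of the halving step is deduced from the Steinberg tensor identity of Andersen \cite{An} and Haboush \cite{Ha}. The map $\kappa$ handles the four classes together and also yields the generators. We assume none of the results just mentioned, only textbook facts on Weyl modules, which are stated in Section \ref{sec2}.

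In Section \ref{sec2} we translate the problem into one about linear forms on $R$. In Section \ref{sec3} we derive the parity conditions and the halving isomorphism. Section \ref{sec4} contains the theorem and its proof.

\section{Preliminaries}\label{sec2}

From now on $p=2$ and $G=\GL_3(\K)$. Weights are triples of integers, $|\nu|$ is the sum of the entries of $\nu$, and $\alpha_1=(1,-1,0)$, $\alpha_2=(0,1,-1)$.

\subsection{Reductions and notation}\label{secred}
As in \cite[Section 2.1]{MS}, it suffices to study $\Hom_G(\D(\la),\D(\mu))$ for partitions $\la,\mu$ such that
\begin{equation}\label{standing}
\la=(\la_1,\la_2,\la_3),\qquad \mu=(\mu_1,\mu_2),\qquad |\la|=|\mu|,\qquad \mu_2\le\la_1.
\end{equation}
Indeed, the space is zero unless $\la$ is a weight of $\D(\mu)$, and tensoring with a power of the determinant makes $\mu_3=0$. If then $\mu_2>\la_1$, we twist by the graph automorphism of $G$ and tensor with $\det^{\mu_1}$. This replaces each $\D(\nu)$ by $\D(\mu_1-\nu_3,\mu_1-\nu_2,\mu_1-\nu_1)$ \cite[II.2.13]{Ja}, and the new pair satisfies \eqref{standing}. We assume \eqref{standing} and put
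\[
\ell=\max(0,\mu_2-\la_3),\qquad L=\min(\la_2,\mu_2).
\]

Let $E$ be the natural module, with basis $e_1,e_2,e_3$. Let $D(\la)=D_{\la_1}E\otimes D_{\la_2}E\otimes D_{\la_3}E$ be the tensor product of divided powers and $\pi_\la:D(\la)\to\D(\la)$ the natural surjection \cite{ABW}. The module $D(\la)$ is generated by $e^\la=e_1^{(\la_1)}\otimes e_2^{(\la_2)}\otimes e_3^{(\la_3)}$, and every vector of weight $\la$ in $\D(\mu)$ is the image of $e^\la$ under a unique $G$-map \cite[Section 2]{AB}. For $\ell\le u\le L$, let $\phi_u:D(\la)\to\D(\mu)$ be the map that sends $e^\la$ to the tableau element
\[
w_u=\pi_\mu\bigl(e_1^{(\la_1)}e_2^{(\la_2-u)}e_3^{(\la_3-\mu_2+u)}\otimes e_2^{(u)}e_3^{(\mu_2-u)}\bigr).
\]
A map $\phi:D(\la)\to\D(\mu)$ \emph{induces} $\psi:\D(\la)\to\D(\mu)$ if $\phi=\psi\circ\pi_\la$. We use two standard facts.

\begin{enumerate}
\item[(F1)] Evaluation at $\pi_\la(e^\la)$ identifies $\Hom_G(\D(\la),\D(\mu))$ with the space of vectors of weight $\la$ in $\D(\mu)$ fixed by the group $U$ of upper unitriangular matrices \cite[II.2.13]{Ja}.
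\item[(F2)] Let $G$ act on $\K[a_1,a_2,a_3,b_1,b_2,b_3]$, transforming the $a_j$ and the $b_j$ like the $e_j$. Let $\nabla(\mu)$ be the span of the products of $\mu_1-\mu_2$ variables $a_j$ and $\mu_2$ minors $a_jb_k-a_kb_j$. Then $\D(\mu)$ is the space of linear forms $\xi$ on $\nabla(\mu)$, with the action $(g\xi)(f)=\xi(g^Tf)$. The element $\pi_\mu\bigl(\prod e_j^{(r_j)}\otimes\prod e_j^{(s_j)}\bigr)$ is the form that takes the coefficient of $\prod a_j^{r_j}b_j^{s_j}$. See \cite[Section II.4]{ABW} or \cite[Chapters 4 and 5]{Gr}.
\end{enumerate}

\subsection{The ring $R$}
Let
\[
S=\K[x_1,x_2,x_3,y_1,y_2,y_3],\qquad z_j=x_jy_j,\qquad Q=z_1+z_2+z_3,\qquad R=S/(Q).
\]
We grade $S$ by \emph{shape} and by \emph{weight}. The variables $x_1,x_2,x_3$ have shape $(1,0)$ and weights $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. The variables $y_1,y_2,y_3$ have shape $(1,1)$ and weights $(0,1,1)$, $(1,0,1)$, $(1,1,0)$. Since $Q$ is homogeneous, $R$ inherits both gradings. We write $R(\mu)$ for the part of shape $\mu$ and $R(\mu)_\nu$ for its part of weight $\nu$.

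\begin{lemma}\label{basis}
\begin{enumerate}
\item The following algebra map $\iota$ induces an isomorphism $R(\mu)\cong\nabla(\mu)$:
\[
x_j\mapsto a_j,\quad y_1\mapsto a_2b_3+a_3b_2,\quad y_2\mapsto a_1b_3+a_3b_1,\quad y_3\mapsto a_1b_2+a_2b_1.
\]
\item If $|\nu|=|\mu|$ and $\nu_1\ge\mu_2$, then $R(\mu)_\nu$ has a basis consisting of the monomials
\[
m_{\nu,u}=x_1^{\nu_1-\mu_2}x_2^{\nu_2-u}x_3^{\nu_3-\mu_2+u}y_2^{\mu_2-u}y_3^{u},
\qquad \max(0,\mu_2-\nu_3)\le u\le\min(\nu_2,\mu_2).
\]
\item Write $m_u=m_{\la,u}$. Then $w_\ell,\dots,w_L$ is the basis of $\D(\mu)_\la$ dual to $m_\ell,\dots,m_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\iota(Q)=0$. On setting $b_1=0$, the images of $x_1,x_2,x_3,y_2,y_3$ become $a_1,a_2,a_3,a_1b_3,a_1b_2$, which are algebraically independent. So $\iota$ is injective on polynomials that do not involve $y_1$.

(1) For $f\in S$ and large $N$, the relation $x_1y_1=x_2y_2+x_3y_3$ makes $x_1^Nf$ congruent modulo $Q$ to a polynomial without $y_1$. If $\iota(f)=0$, that polynomial is zero, so $Q$ divides $x_1^Nf$ and hence $f$. Thus $\iota$ is injective on $R$, and it maps $R(\mu)$ onto $\nabla(\mu)$ by definition.

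(2) In a monomial of shape $\mu$ and weight $\nu$, the exponent of $x_1$ exceeds that of $y_1$ by $\nu_1-\mu_2\ge0$. So the same relation eliminates $y_1$. The monomials without $y_1$ are the $m_{\nu,u}$, and they are independent by the first paragraph.

(3) On setting $b_1=0$, the polynomial $\iota(m_u)$ becomes $a_1^{\la_1}a_2^{\la_2-u}a_3^{\la_3-\mu_2+u}b_2^ub_3^{\mu_2-u}$. Now apply (F2).
\end{proof}

\subsection{Invariant forms}
For $\tau\in\K$, define automorphisms of $S$ by
\[
g_1(\tau):\ x_1\mapsto x_1+\tau x_2,\ \ y_2\mapsto y_2+\tau y_1,
\qquad\quad
g_2(\tau):\ x_2\mapsto x_2+\tau x_3,\ \ y_3\mapsto y_3+\tau y_2,
\]
the other variables being fixed. Both fix $Q$, $x_3$ and $y_1$. Under $\iota$, the map $g_i(\tau)$ becomes the action of the matrix $e_i\mapsto e_i+\tau e_{i+1}$, and the transposes of these matrices generate $U$.

A linear form $\xi$ on $R(\mu)$ has \emph{weight} $\la$ if it vanishes on $R(\mu)_\nu$ for all $\nu\ne\la$. Its \emph{coordinates} are then $c_u=\xi(m_u)$, $\ell\le u\le L$. It is \emph{invariant} if $\xi\circ g_i(\tau)=\xi$ for all $i,\tau$. Let $H(\la,\mu)$ be the space of invariant forms of weight $\la$. From (F1), (F2) and Lemma \ref{basis} we obtain the following.

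\begin{proposition}\label{forms}
There is an isomorphism $H(\la,\mu)\cong\Hom_G(\D(\la),\D(\mu))$ that sends the form with coordinates $c_u$ to the map induced by $\sum_{u=\ell}^Lc_u\phi_u$.\qed
\end{proposition}

Write $g_i(\tau)=\sum_{t\ge0}\tau^t\partial_{i,t}$. The operator $\partial_{i,t}$ lowers weights by $t\alpha_i$. Hence a form $\xi$ of weight $\la$ is invariant if and only if
\begin{equation}\label{test}
\xi(\partial_{i,t}\,m)=0\quad\text{for all $i\in\{1,2\}$, $t\ge1$ and $m\in R(\mu)_{\la+t\alpha_i}$}.
\end{equation}
Lemma \ref{basis}(2) applies to all the weights $\la+t\alpha_i$, so it is enough to take for $m$ the monomials listed there.

\subsection{A binomial congruence}
Let $v_2$ denote the $2$-adic valuation. The next lemma is well known \cite[Corollary 22.5]{Jam}.

\begin{lemma}\label{binom}
Let $n,d\ge0$. The integers $\binom{n+t}{t}$, $1\le t\le d$, are all even if and only if $d<2^{v_2(n+1)}$.
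\end{lemma}

\begin{proof}
Write $n+1=qk$, with $q$ a power of $2$ and $k$ odd. In $\K[[\tau]]$ we have
\[
\sum_{t\ge0}\tbinom{n+t}{t}\tau^t=(1+\tau)^{-n-1}=(1+\tau^q)^{-k}=1+\tau^q+\text{higher terms}.\qedhere
\]
\end{proof}

\section{The recursion}\label{sec3}

In this section we assume $\ell<L$.

\subsection{Parity conditions}
The case $t=1$ of \eqref{test} gives the following form of \cite[Lemma 3.1]{MS}.

\begin{lemma}\label{parity}
Let $c_\ell,\dots,c_L$ be the coordinates of $\xi\in H(\la,\mu)$.
\begin{enumerate}
\item If $\la_1$ is odd, then all the $c_u$ are equal.
\item If $\la_1$ is even and $\la_2\not\equiv\mu_2\pmod2$, then $c_u=0$ for $u>\ell$. If also $\ell=0$, then $\xi=0$.
\item If $\la_1$ is even and $\la_2,\mu_2$ are even, then $c_u=0$ for even $u$. If $\la_1$ is even and $\la_2,\mu_2$ are odd, then $c_u=c_{u+1}$ for even $u<L$.
\end{enumerate}
\end{lemma}

\begin{proof}
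Let $\ell\le u<L$. Then $m_u$ is divisible by $z_2$, and $m_{u+1}=m_uz_3/z_2$. The operators $\partial_{i,1}$ are derivations. Using $z_1=z_2+z_3$ in the first line, we find
\begin{align*}
\partial_{1,1}(m_ux_1/x_2)&=(\la_1-\mu_2+1)m_u+(\mu_2-u)(m_u+m_{u+1}),\\
\partial_{2,1}(m_uy_3/y_2)&=(u+1)m_u+(\la_2-u)m_{u+1}.
\end{align*}
Applying $\xi$ to the second line, and to the sum of the two lines, gives
\begin{align}
(u+1)c_u&=(\la_2+u)c_{u+1},\label{rec1}\\
\la_1c_u&=(\la_2+\mu_2)c_{u+1}.\label{rec2}
\end{align}

(1) If $\la_2+\mu_2$ is odd, use \eqref{rec2}. Otherwise \eqref{rec2} gives $c_u=0$ for $u<L$. Since then $L\equiv\la_2\pmod 2$, equation \eqref{rec1} with $u=L-1$ gives $c_L=0$.

(2) The first claim is \eqref{rec2}, and the second follows from \eqref{rec1} with $u=0$.

(3) For even $\la_2$, equation \eqref{rec1} says that whichever of $c_u,c_{u+1}$ has even index is zero. For odd $\la_2$ and even $u$, it says that $c_u=c_{u+1}$.
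\end{proof}

\subsection{The Cartier operator}
Let $F:S\to S$ be the $\K$-algebra map that squares each variable. Let $C:S\to S$ be the $\K$-linear map such that
\[
C(m^2z_1z_2z_3)=m\quad\text{for every monomial }m,
\]
and $C$ kills each monomial in which some variable has even exponent. Clearly
\begin{equation}\label{cartier}
C\bigl(F(f)f'\bigr)=f\,C(f'),\qquad C(Q)=0,\qquad C(Qz_jz_k)=1\quad(j\ne k).
\end{equation}

\begin{lemma}\label{commute}
We have $C\circ g_i(\tau)=g_i(\tau^2)\circ C$.
\end{lemma}

\begin{proof}
Checking on the variables shows that $g_i(\tau)\circ F=F\circ g_i(\tau^2)$. As $S$ is spanned over $F(S)$ by the squarefree monomials, by \eqref{cartier} it suffices to compare the two sides on a squarefree monomial $m$. If $m$ has fewer than six factors, both sides vanish. If $m=z_1z_2z_3$, then $g_i(\tau)m$ is the sum of $m$ and three terms that each miss a variable, so both sides equal $1$.
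\end{proof}

\subsection{Halving}
We recall \cite[Definition 3.2]{MS}.

\begin{definition}\label{half}
Let $\ell<L$, let $\la_1$ be even, and let $\la_2\equiv\mu_2\equiv\eps\pmod2$ with $\eps\in\{0,1\}$. Put
\[
\la'=\Bigl(\tfrac{\la_1}2-1,\ \bigl\lfloor\tfrac{\la_2-1}2\bigr\rfloor,\ \bigl\lfloor\tfrac{\la_3-1+\eps}2\bigr\rfloor\Bigr),
\qquad \mu_2'=\bigl\lfloor\tfrac{\mu_2-1}2\bigr\rfloor,\qquad \mu_1'=|\la'|-\mu_2'.
\]
We write $\ell',L',m_i',\phi_i'$ for the analogues of $\ell,L,m_u,\phi_u$ for the pair $(\la',\mu')$.
\end{definition}

Let $\delta\in\{0,1\}$ be the residue of $\la_3+\eps$ modulo $2$. Then the definition reads
\begin{equation}\label{double}
\la=2\la'+(2,\,2-\eps,\,2-\eps-\delta),\qquad \mu=2\mu'+(4-\eps-\delta,\,2-\eps).
\end{equation}
Define
\[
\kappa(f)=C\bigl(Q\,x_3^\delta y_1^\eps f\bigr).
\]
Since $Q^2=F(Q)$, equation \eqref{cartier} shows that $\kappa$ preserves the ideal $(Q)$. We regard it as a map $R\to R$.

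\begin{proposition}\label{halving}
In the situation of Definition \ref{half}, $\la'$ and $\mu'$ are partitions satisfying \eqref{standing}, and $\ell'\le L'$. The map $\xi'\mapsto\xi'\circ\kappa$ is an isomorphism $H(\la',\mu')\to H(\la,\mu)$. In coordinates it is given by
\begin{equation}\label{lift}
c_u=\begin{cases}0,&\text{if $\eps=0$ and $u$ is even},\\ c'_{\lfloor u/2\rfloor},&\text{otherwise}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
(1) We compute $\kappa(m_u)$. Write $u=2i+\eta$ with $\eta\in\{0,1\}$. Comparing exponents by means of \eqref{double}, and allowing negative exponents in $m_i'$ for the moment, we get
\[
x_3^\delta y_1^\eps\,m_u=(m_i')^2\,z_1^{\eps}\,z_2^{2-\eps-\eta}\,z_3^{\eta}.
\]
If $\eps=\eta=0$, this monomial is a square. Otherwise it is $(m_i')^2z_jz_k$ with $j\ne k$, and so the exponents of $m_i'$ are nonnegative. By \eqref{cartier},
\begin{equation}\label{kappam}
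\kappa(m_u)=\begin{cases}0,&\text{if $\eps=0$ and $u$ is even},\\ m'_{\lfloor u/2\rfloor},&\text{otherwise}.\end{cases}
\end{equation}

As $\ell<L$, some $u$ is odd, so some $m_i'$ has nonnegative exponents. It has shape $\mu'$ and weight $\la'$. Hence $\mu'$ is a partition, $\la_3'\ge0$, $\mu_2'\le\la_1'$ and $\ell'\le i\le L'$. By \eqref{double}, the even integers $2(\la_1'-\la_2')=\la_1-\la_2-\eps$ and $2(\la_2'-\la_3')=\la_2-\la_3-\delta$ are at least $-1$. So $\la'$ is a partition.

(2) Let $h=x_1x_3^{1-\delta}y_1^{1-\eps}y_3$. Then $x_3^\delta y_1^\eps h=z_1z_3$, so \eqref{cartier} gives
\[
\kappa\bigl(hF(f)\bigr)=f\qquad(f\in S).
\]
Let $\deg$ denote the pair (shape, weight). Since $Qx_3^\delta y_1^\eps h$ has the same degree as $z_1z_2z_3$, the map $\kappa$ sends the component of degree $2d+\deg h$ onto the component of degree $d$, for every $d$, and kills all other components. Now \eqref{double} says that $(\mu,\la)=2(\mu',\la')+\deg h$. Thus $\kappa$ maps $R(\mu)$ onto $R(\mu')$, and $\xi'\mapsto\xi'\circ\kappa$ embeds the forms of weight $\la'$ in the forms of weight $\la$. By \eqref{kappam} this embedding is given by \eqref{lift}. Its image therefore contains $H(\la,\mu)$, by Lemma \ref{parity}(3).

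(3) The substitutions $g_i(\tau)$ fix $Q$, $x_3$ and $y_1$, so Lemma \ref{commute} gives
\[
(\xi'\circ\kappa)\circ g_i(\tau)=\bigl(\xi'\circ g_i(\tau^2)\bigr)\circ\kappa .
\]
Since $\kappa$ is surjective and every element of $\K$ is a square, $\xi'\circ\kappa$ is invariant if and only if $\xi'$ is.
\end{proof}

\section{Main result}\label{sec4}

We can now prove the theorem of Maliakas and Stergiopoulou.

\begin{theorem}[{\cite[Theorem 4.1]{MS}}]\label{main}
Let $\la,\mu$ satisfy \eqref{standing} and put $\mathcal H=\Hom_G(\D(\la),\D(\mu))$. If $\ell>L$, then $\mathcal H=0$. For $\ell\le L$ there are three mutually exclusive cases.
\begin{enumerate}
\item If $\ell=L$ or $\la_1$ is odd, then $\mathcal H\ne0$ exactly when
\begin{equation}\label{crit1}
\la_2-\ell<2^{v_2(\la_1-\mu_2+1)}\quad\text{and}\quad\la_3<2^{v_2(\la_2+1)}.
\end{equation}
In that event $\mathcal H$ is spanned by the map induced by $\sum_{u=\ell}^L\phi_u$.
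\item If $\ell<L$, $\la_1$ is even and $\la_2\not\equiv\mu_2\pmod2$, then $\mathcal H\ne0$ exactly when
\begin{equation}\label{crit2}
\la_2-\ell<2^{v_2(\la_1-\ell+1)}\quad\text{and}\quad\la_3<2^{v_2(\ell+1)}.
\end{equation}
In that event $\mathcal H$ is spanned by the map induced by $\phi_\ell$.
\item If $\ell<L$, $\la_1$ is even and $\la_2\equiv\mu_2\pmod2$, then $\mathcal H\cong\Hom_G(\D(\la'),\D(\mu'))$, with $\la',\mu'$ as in Definition \ref{half}. If $\sum_{i=\ell'}^{L'}c_i'\phi_i'$ induces a generator of the latter space and the $c_u$ are given by \eqref{lift}, then $\sum_{u=\ell}^Lc_u\phi_u$ induces a generator of $\mathcal H$.
\end{enumerate}
Finitely many applications of (3) lead to (1) or (2). In particular, $\dim_\K\mathcal H\le1$.
\end{theorem}

\begin{proof}
By Proposition \ref{forms} we may work with $H(\la,\mu)$. If $\ell>L$, then $R(\mu)_\la=0$ by Lemma \ref{basis}(2). Let $\ell\le L$.

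For a point $P\in\K^6$ with $Q(P)=0$, let $\xi_P$ be the form of weight $\la$ that agrees on $R(\mu)_\la$ with evaluation at $P$. If $m$ has weight $\la+t\alpha_i$, then $\xi_P(\partial_{i,t}m)$ is the coefficient of $\tau^t$ in $(g_i(\tau)m)(P)$.

(1) Let $P$ be the point $x=(1,1,1)$, $y=(0,1,1)$. All coordinates of $\xi_P$ equal $1$, so $H(\la,\mu)\subseteq\K\xi_P$, trivially if $\ell=L$ and by Lemma \ref{parity}(1) otherwise. We have
\[
(g_1(\tau)m_{\nu,u})(P)=(1+\tau)^{\nu_1-\mu_2},\qquad (g_2(\tau)m_{\nu,u})(P)=(1+\tau)^{\nu_2}.
\]
Let $t\ge1$. By Lemma \ref{basis}(2) and $\ell\le L$, there is a monomial $m_{\nu,u}$ with $\nu=\la+t\alpha_1$ exactly when $t\le\la_2-\ell$, and one with $\nu=\la+t\alpha_2$ exactly when $t\le\la_3$. By \eqref{test}, $\xi_P$ is invariant if and only if the integers
\[
\tbinom{\la_1-\mu_2+t}{t}\quad(1\le t\le\la_2-\ell),\qquad\tbinom{\la_2+t}{t}\quad(1\le t\le\la_3)
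\]
are all even. By Lemma \ref{binom}, this is \eqref{crit1}.

(2) If $\ell=0$, then $H(\la,\mu)=0$ by Lemma \ref{parity}(2), and \eqref{crit2} fails because $\la_3\ge\mu_2\ge1$. So let $\ell=\mu_2-\la_3>0$, and let $P$ be the point $x=(1,1,0)$, $y=(1,1,1)$. The only $m_u$ not divisible by $x_3$ is $m_\ell$. Hence $\xi_P$ has coordinates $(1,0,\dots,0)$, and $H(\la,\mu)\subseteq\K\xi_P$ by Lemma \ref{parity}(2). Since $x_3$ is fixed by $g_i(\tau)$ and vanishes at $P$, we need to check \eqref{test} only for the basis monomials without $x_3$. For $i=1$ and $i=2$ respectively, these are
\[
x_1^{\la_1-\mu_2+t}x_2^{\la_2-\ell-t}y_2^{\la_3}y_3^{\ell}\quad(1\le t\le\la_2-\ell),\qquad
x_1^{\la_1-\mu_2}x_2^{\la_2-\ell}y_2^{\la_3-t}y_3^{\ell+t}\quad(1\le t\le\la_3).
\]
Applying $g_i(\tau)$ and evaluating at $P$ gives $(1+\tau)^{\la_1-\ell+t}$ and $(1+\tau)^{\ell+t}$. So $\xi_P$ is invariant if and only if $\binom{\la_1-\ell+t}{t}$ and $\binom{\ell+t}{t}$ are even in the respective ranges. By Lemma \ref{binom}, this is \eqref{crit2}.

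(3) This is Proposition \ref{halving}. The new pair satisfies \eqref{standing} and $\ell'\le L'$, and $0\le\la_1'<\la_1$. So the process ends, and it ends in (1) or (2).
\end{proof}

Together with Section \ref{secred}, the theorem gives \cite[Corollary 4.2]{MS}.

\begin{corollary}
For any two dominant weights $\la,\mu$ of $G$, the space $\Hom_G(\D(\la),\D(\mu))$ has dimension $0$ or $1$.\qed
\end{corollary}

\begin{example}
Take $\la=(10,7,2)$ and $\mu=(14,5)$, the pair whose matrices are displayed in \cite[Example 3.6]{MS}. Here $\eps=\delta=1$, $\la'=(4,3,1)$ and $\mu'=(6,2)$. The map $\kappa(f)=C(Qx_3y_1f)$ sends
\[
m_3=x_1^5x_2^4y_2^2y_3^3\quad\text{to}\quad m_1'=x_1^2x_2^2y_2y_3,
\]
and it sends both $m_4$ and $m_5$ to $m_2'=x_1^2x_2x_3y_3^2$. The pair $(\la',\mu')$ falls under case (2) with $\ell'=1$, and it satisfies \eqref{crit2}. Hence $\Hom_G(\D(\la),\D(\mu))$ is spanned by the map induced by $\phi_3$.
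\end{example}

\end{document}
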